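# A Hessian Criterion for Full Correlation of Bosons in the Lowest Landau Level

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $N$ bosons in the lowest Landau level with a contact interaction of strength $g$ and a general smooth trap $V$. If the trap has room for all particles at energies below a small fixed multiple of $g$, the weight of the ground state outside the kernel of the interaction is at most $CN\sup\|\nabla^2V\|^2/(g+V)^2$. For the trap $\omega|z|^2+k|z|^4$ this improves all four criteria for full correlation of Rougerie, Serfaty and Yngvason by powers of $N$. In the whole flat-density regime the new criteria are also necessary, up to constants. In particular there is a second threshold, at $|\omega|\sim gN^{-1/2}$. Beyond it the annular ground state becomes orthogonal to all fully correlated states, even if its chemical potential is far below the gap.

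## 1 Introduction

A trapped Bose gas that rotates close to the centrifugal limit is described by a contact interaction in the lowest Landau level (LLL) [3]. The states of zero interaction energy are the analytic multiples of the Laughlin function [4] and are called *fully correlated*. Much of the rigorous theory of this phase restricts the variational problem to such states from the outset [5]. A general trap does not commute with the interaction, so the restriction needs a justification.

For a quadratic plus quartic trap, sufficient conditions were found by Rougerie, Serfaty and Yngvason [2]. They form Theorem 6.2 of Yngvason's lectures [1], where they are stated under the assumption of a uniform spectral gap. They require the trap energy of the *whole* gas to be small compared with the gap.

Uniform gaps have since been proved, for fermions in [6, 7] and for bosons by Seidel and Tang [8], who also report a candidate proof by Shen. This removes the assumption but leaves the restrictive conditions unchanged. For fermions on a sphere at the Laughlin flux, the gap is known to be stable under weak bounded potentials [9]. In a trap, however, the potential is unbounded and the kernel is infinite-dimensional.

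We replace the global energy comparison of [2] by a local one. The method applies to general traps and, together with matching lower bounds, locates the breakdown of full correlation.

## 2 The Model and the Results

### 2.1 The Hamiltonian

Let $\mathfrak h\subset L^2(\mathbb C)$ be the LLL, with orthonormal basis $\varphi_j(z)=(\pi j!)^{-1/2}z^je^{-|z|^2/2}$ and projector $\Pi$. For a pair of particles put
$$Z_{il}=\tfrac12(z_i+z_l),\qquad u_{il}=(z_i-z_l)/\sqrt2 .$$
We drop the indices for the pair $(1,2)$. Let $P^{(j)}_{il}$ be the projector onto $\varphi_j$ in the variable $u_{il}$. It commutes with $\Pi\otimes\Pi$ and with functions of $Z_{il}$. We write $P_{il}=P_{il}^{(0)}$.

For $N\ge2$ and $g>0$, the Hamiltonian on the symmetric subspace of $\mathfrak h^{\otimes N}$ is given by the quadratic form
$$H_N=\sum_{i=1}^N V(z_i)+g\,\mathcal I,\qquad \mathcal I=\sum_{i<l}P_{il}.$$
Our $g$ is that of [1] divided by $2\pi$. The potential $V\geq0$ is $C^2$ and tends to infinity, so ground states exist.

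Let $E_N$ be the ground state energy and $E_N^{\rm fc}\geq E_N$ the minimal energy in $\ker\mathcal I$. For any normalized ground state $\Psi$, with density $\rho$ of integral $N$, we study the *defect*
$$D=\|P_{(\ker\mathcal I)^\perp}\Psi\|^2 .$$
Full correlation means $D\to0$. The letters $C$ and $c$ denote positive universal constants, and
$$W:=g+V.$$

### 2.2 General Traps

The following heuristic picture suggests the result. The linear part of $V$ acts only on the center of mass of a pair. The Hessian of $V$ converts relative angular momentum 2 into 0, as in Haldane's geometric picture of the Hall liquid [12]. Each neighboring pair should therefore contribute about $\|\nabla^2V\|^2/g^2$ to $D$.

**Theorem 1 (Full correlation in general traps).** *There is a universal $\varepsilon>0$ with the following property. Let $\kappa>0$ satisfy $|\nabla\kappa|\le\kappa$, and assume*
$$\|\nabla^2V\|\le\kappa\le\varepsilon W,\qquad |\{V\le\varepsilon g\}|\geq N/\varepsilon. \tag{1}$$
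*Then every ground state satisfies*
$$\frac D{60}\le\langle\mathcal I\rangle\le\frac Cg\int\frac{\kappa^2}{W}\,\rho . \tag{2}$$
*In particular, $D\le CN\delta^2$ with $\delta=\sup\|\nabla^2V\|/W$. If moreover $\kappa^2\le\alpha+\beta V$ with $\alpha\ge0$ and $0\le\beta\le g$, then*
$$E_N^{\rm fc}-E_N\le C(\alpha N+\beta E_N)/g. \tag{3}$$

**Corollary 1 (Macroscopic traps).** *Let $V(z)=s\,g\,U(z/\sqrt N)$, where $U\ge0$ is $C^2$, tends to infinity and obeys $\|\nabla^2U\|\le B(1+U)$. There is $s_0(U)>0$, independent of $N$, such that*
$$D\le CB^2/N\qquad\text{for }0<s\le s_0,\ N\geq B/\varepsilon.$$
*If $\|\nabla^2U\|^2\le B^2(1+U)$, then also $E_N^{\rm fc}-E_N\le CB^2g/N$.*

The restriction to $\ker\mathcal I$ is thus justified for traps of general shape whose total energy is of order $N$ times the gap.

### 2.3 The Quadratic plus Quartic Trap

Let $k>0$, $\omega\in\mathbb R$ and $\omega_\pm=\max(\pm\omega,0)$. Up to a constant, $\omega|z|^2+k|z|^4$ equals
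$$V=k(|z|^2-m)^2+\omega_+|z|^2,\qquad m:=\omega_-/2k .$$
The scale of the chemical potential is
$$\mu:=kN^2+\omega_+N.$$
Given a uniform gap, the four conditions of [1, Theorem 6.2] together amount to $N(\mu+|\omega|)\ll g$. The trial states of [2] have a flat density for $m\ll N^2$, and they are annular for $m>N$.

**Theorem 2 (Sharp criteria).** *There is a universal $\theta>0$ such that the following holds.*

(a) *If $\mu\le\theta g$, then $D\le CN(\omega^2+k^2N^2)/g^2$.*

(b) *If $N/\theta\le m\le\theta N^2$, then*
$$D\geq c\,(1-D)\,\frac{N\omega^2}{(g+\mu)^2}.$$
*If in addition $\mu\le\theta g$, then $cN\omega^2/g\le E_N^{\rm fc}-E_N\le CN\omega^2/g$.*

(c) *If $m\le\theta N^2$ and $\mu\geq g/\theta$, then $1-D\le C/N$.*

**Corollary 2.** *Let $N\to\infty$. For any values of $m$, the ground state becomes fully correlated if*
$$\mu\le\theta g\qquad\text{and}\qquad\omega_-\sqrt N/g\to0.$$
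*Conversely, if $m\le\theta N^2$, full correlation forces $\mu\le g/\theta$ for large $N$, and $\omega_-\sqrt N/g\to0$.*

Sufficiency follows from (a), because $N(\omega_+^2+k^2N^2)\le\mu^2/N$. Necessity follows from (c) and (b). For $m<N/\theta$ the second condition is a consequence of the first.

For larger $m$ the two conditions are distinct. For example, $k=gN^{-9/4}$ and $m=N^{15/8}$ give $\mu/g\to0$, and yet $D\to1$. Part (b) also shows that the orders of magnitude in (2) and (3) cannot be improved.

## 3 Local Estimates for the Contact Interaction

### 3.1 Counting Close Pairs

Let $a_z$ annihilate the normalized coherent state $e_z\in\mathfrak h$ centered at $z$, and let $n_z=a_z^*a_z$. Then $\rho(z)=\langle n_z\rangle/\pi$. A *weight* is a function $f>0$ with $|\nabla f|\le3f$. Define the quadratic forms
$$\mathcal I_f=\sum_{i<l}f(Z_{il})P_{il}=\frac1\pi\int f(z)\,n_z(n_z-1)\,d^2z,\qquad \mathcal M_f=\sum_{i<l}f(Z_{il})e^{-|u_{il}|^2/4}.$$

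Since $n_z$ has integer spectrum,
$$n_z\le1+\tfrac12n_z(n_z-1). \tag{4}$$
The identity $a_z^*a_w^*a_wa_z=n_zn_w-\langle e_z,e_w\rangle a_z^*a_w$ and the Cauchy–Schwarz inequality give
$$a_z^*a_w^*a_wa_z\le\tfrac12n_z(n_z-1)+\tfrac12n_w(n_w-1)+n_z+n_w. \tag{5}$$
The expectation of the left side is $\pi^2$ times the pair density. Integrating, we find for every weight and every normalized state
$$\int f\rho\le\frac1\pi\int f+\frac12\langle\mathcal I_f\rangle,\qquad \langle\mathcal M_f\rangle\le C\int f\rho+C\langle\mathcal I_f\rangle. \tag{6}$$

If $|\mathcal R(Z,u)|\le r(Z)e^{3|u|}$, Cauchy–Schwarz in $u$, with all other variables fixed, gives
$$\int|P_{12}^{(j)}\mathcal R\Psi|^2\,d^2u\le C\,r(Z)^2\int e^{-|u|^2/4}|\Psi|^2\,d^2u,\qquad j=0,2. \tag{7}$$
Finally, $|\Pi(z,w)|=\pi^{-1}e^{-|z-w|^2/2}$. By Schur's test, $\Pi$ is bounded on $L^2(f\,d^2z)$, uniformly over all weights.

### 3.2 A Local Form of the Gap

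Split the interaction as
$$\mathcal I=P_{12}+J+\mathcal I',\qquad J=\sum_{l\geq3}(P_{1l}+P_{2l}),$$
where $\mathcal I'$ acts on the *spectators* $3,\dots,N$. Let $p_z$ be the projector, in the variable $Z$, onto the magnetic translate of $\varphi_9(\sqrt2Z)$ centered at $z$. Then $\frac2\pi\int p_z\,d^2z=1$ on the LLL. With $n_z$ acting on the spectators, set
$$Y=\frac1\pi\int p_z\otimes n_z(n_z-1)\,d^2z\le\mathcal I'.$$

The next lemma is essentially due to Seidel and Tang [8, Secs. I D and I F]. The vanishing of $\nu_1$, the inequalities (9) and (10), and the idea of combining them are theirs. We give a proof with explicit multipliers because we need the local operator $Y$ in place of $\mathcal I'$.

**Lemma 1 (Local gap).** *For symmetric $\Psi\in\mathfrak h^{\otimes N}$ and $\xi=P_{12}\Psi$,*
$$\langle\xi,(P_{12}+J)\Psi\rangle+\tfrac15\langle\xi,Y\xi\rangle\geq\tfrac1{60}\|\xi\|^2. \tag{8}$$
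*In particular, $\mathcal I^2\geq\mathcal I/60$.*

*Proof.* For a spectator $l$ use the orthonormal coordinates
$$u,\qquad x_l=(z_1+z_2+z_l)/\sqrt3,\qquad y_l=(2z_l-z_1-z_2)/\sqrt6.$$
Let $\Pi_{l,q}$ project onto $\varphi_q(y_l)$, and put $\nu_q=\sum_l\|\Pi_{l,q}\xi\|^2$. No nonzero linear form in $(u,y_l)$ is symmetric in the three particles, so $\nu_1=0$.

The transposition $\tau_{1l}$ fixes $x_l$ and maps $(u,y_l)$ to $\frac12(u+\sqrt3y_l,\sqrt3u-y_l)$. It preserves the total degree in $(u,y_l)$. By MacMahon's master theorem, its diagonal matrix elements $\gamma_{jq}$ in the basis $\varphi_j(u)\varphi_q(y_l)$ satisfy
$$\sum_{j,q}\gamma_{jq}a^jb^q=(1-a/2+b/2-ab)^{-1}.$$
Since $P_{2l}\Psi=\tau_{1l}\xi$ and $\xi$ is symmetric in $1,2$, we have $\langle\xi,J\Psi\rangle=2\sum_q\gamma_{0q}\nu_q$.

On functions symmetric in the spectators, $1+\sum_l\tau_{1l}$ is a positive multiple of a symmetrizer. Its expectation in $u^j\xi/\sqrt{j!}$ gives
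$$\|\xi\|^2+\sum_q\gamma_{jq}\nu_q\geq0. \tag{9}$$

Next, tensor (4) with $\frac2\pi p_z$ and integrate over $z$. A translation by $z$ shifts $x_l$ by $\sqrt3z$ and fixes $y_l$. Expand the ninth power of $\sqrt2Z=\sqrt{2/3}\,x_l-\sqrt{1/3}\,y_l$ and use the orthogonality relations for magnetic translations in $x_l$, which hold with the measure $3\,d^2z/\pi$. This gives
$$\sum_qb_q\nu_q\le\|\xi\|^2+\langle\xi,Y\xi\rangle,\qquad b_q=\frac23\binom9q\frac{2^{9-q}}{3^9}. \tag{10}$$

Now consider
$$Q(j)=-2+2j-\frac23\binom j2-\frac1{24}\binom j3+\frac1{10}\binom j4=\frac{(j-1)(j-8)(3j^2+4j-180)}{720}.$$
It is nonnegative at all integers $j\geq1$. Since $\sum_{j\geq0}2^{-j}\binom js=2$, we have $\sum_{j\geq1}2^{-j}Q(j)=47/60$.

Put $d_q=\sum_{j\geq0}2^{-j}Q(j)\gamma_{jq}$. The generating function yields
$$\sum_qd_qb^q=\tfrac43\left(-2+2x-\tfrac23x^2-\tfrac1{24}x^3+\tfrac1{10}x^4\right),\qquad x=\tfrac{1+2b}3.$$
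Hence $d_0,d_2<0$, $d_q=0$ for $q\geq5$, and
$$5d_3=\frac{10692}{3^{10}}<\frac{10752}{3^{10}}=b_3,\qquad 5d_4=\frac{7776}{3^{10}}<\frac{8064}{3^{10}}=b_4.$$
Sum (9) over $j\geq1$ with coefficients $2^{-j}Q(j)$. Using $Q(0)=-2$ and $\nu_1=0$, we obtain
$$0\le\tfrac{47}{60}\|\xi\|^2+\langle\xi,J\Psi\rangle+\tfrac15\sum_qb_q\nu_q.$$
Together with (10) this is (8). The last claim follows from $\langle\mathcal I^2\rangle=\binom N2\langle\xi,\mathcal I\Psi\rangle$ and $Y\le\mathcal I'$. ∎

## 4 Full Correlation in General Traps

Besides Lemma 1, the proof of Theorem 1 has two ingredients:

- Adding a particle costs much less than $g$.
- Interaction energy near any point can be recovered by removing the particles there.

We first note that (1) implies
$$|\nabla W|\le\sqrt\varepsilon\,W. \tag{11}$$
Indeed, along any line $y=W'/W$ obeys $y'\le\varepsilon-y^2$. A value $y<-\sqrt\varepsilon$ would lead to blow-up at a finite distance. Reversing the direction excludes $y>\sqrt\varepsilon$.

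Thus $W$, $\kappa^2$ and $\kappa^2/W$ are weights, and the projectors of Section 3 preserve the form domain.

### 4.1 Adding a Particle

**Lemma 2 (Chemical potential).** *For any bounded set $\Omega$ of positive area and $1\le n\le N$,*
$$0\le E_n-E_{n-1}\le\sup_{z\in\Omega}\langle e_z,Ve_z\rangle+4\pi gN/|\Omega|=:\Lambda .$$

*Proof.* Put $\lambda_n=E_n-E_{n-1}$, with $E_0=0$. Then $\lambda_n\geq0$ because $V,P_{il}\geq0$, and clearly $\lambda_1\le\Lambda$. In an $n$-particle ground state $\Psi$, the variational principle for $a_z^*\Psi$ and $a_z\Psi$ gives
$$\lambda_{n+1}(1+\langle n_z\rangle)-\lambda_n\langle n_z\rangle\le\langle[a_z,[H,a_z^*]]\rangle=\langle e_z,Ve_z\rangle+2g\sum_{l=1}^n\langle P_{0l}\rangle_{e_z\otimes\Psi}.$$
The partial trace of $P_{0l}$ over $\mathfrak h$ equals 2. The last term is therefore nonnegative with integral $4\pi gn$ over $\mathbb C$. Integrating over $\Omega$ gives $\lambda_{n+1}\le\max(\lambda_n,\Lambda)$. ∎

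Under (1), Taylor's formula gives $\langle e_z,Ve_z\rangle\le V(z)+C\varepsilon W(z)$. With $\Omega=\{V\le\varepsilon g\}$ we get
$$0\le E_n-E_{n-1}\le C\varepsilon g,\qquad n\le N. \tag{12}$$

### 4.2 Removing Particles Locally

For $R\geq1$ let $\sigma(z)=\exp\big(1-\sqrt{1+|z|^2/R^2}\big)$ and $\sigma_w=\sigma(\cdot-w)$. Then $0<\sigma\le1$, $|\nabla\sigma|\le\sigma/R$ and $\|\nabla^2\sigma\|\le C\sigma/R^2$.

**Lemma 3 (Local energy inequality).** *Let $R$ be large, and assume (1) with $\varepsilon$ small depending only on $R$. Then for all $n\le N$ and $w\in\mathbb C$,*
$$H_n-E_n\geq\frac g2\,\mathcal I_{\sigma_w}-\frac g{200}.$$

*Proof.* Write $\sigma$ for $\sigma_w$, and put $\chi=1-\sigma$ and $T=\Pi\chi\Pi$. We may replace $V$ by $\tilde V=V+\varepsilon^{1/4}g$. This leaves $H_n-E_n$ unchanged and turns the upper bound in (12) into $C\varepsilon^{1/4}g$.

We use Fock space localization [10]; for its use as a loss channel in the gap problem, see [11]. Apply the isometry $\psi\mapsto T\psi\oplus(1-T^2)^{1/2}\psi$ to each particle of a normalized $n$-particle state $\Psi$, and trace out the second copy of $\mathfrak h$. The resulting state $\langle\cdot\rangle_T$ has at most $n$ particles. Its $j$-particle density matrices are those of $\Psi$, conjugated by $T^{\otimes j}$.

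Since $1-T^2\le2\Pi\sigma\Pi$, the mean number of lost particles is at most $2\int\sigma\rho$. By (12) and (6),
$$\langle H\rangle_T\geq E_n-C\varepsilon^{1/4}g\,(R^2+\langle\mathcal I_\sigma\rangle). \tag{13}$$

*Potential energy.* By (11), $|\nabla\log\tilde V|\le\varepsilon^{1/4}$. Let $\tilde\Pi=\tilde V^{1/2}\Pi\tilde V^{-1/2}$. The kernel of $\tilde\Pi-\Pi$ is bounded by $C\varepsilon^{1/4}e^{-|z-z'|^2/4}$, so Schur's test gives
$$\|\tilde\Pi\|\le1+C\varepsilon^{1/4},\qquad\|\sigma^{1/2}(\tilde\Pi^*-\tilde\Pi)\sigma^{-1/2}\|\le C\varepsilon^{1/4}.$$
For $\psi\in\mathfrak h$ and $\phi=\tilde V^{1/2}\psi$ we have $\tilde\Pi\phi=\phi$. Therefore
$$\|\tilde V^{1/2}T\psi\|^2=\|\phi-\tilde\Pi\sigma\phi\|^2\le\|\phi\|^2-(2-C\varepsilon^{1/4})\langle\phi,\sigma\phi\rangle+(1+C\varepsilon^{1/4})\|\sigma\phi\|^2\le\|\phi\|^2.$$
So the potential energy does not increase.

*Interaction energy.* We have $\langle\mathcal I\rangle_T\le\binom n2\|P_{12}\chi(z_1)\chi(z_2)\Psi\|^2$. The product $\chi(z_1)\chi(z_2)$ is even in $u$. It therefore equals $\chi(Z)^2+\mathcal R$ with $|\mathcal R|\le CR^{-2}\sigma(Z)e^{3|u|}$. Expand the square and use $\chi^4\le1-\sigma$, then (7), then (6):
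$$\langle\mathcal I\rangle_T\le\langle\mathcal I\rangle-(1-R^{-1})\langle\mathcal I_\sigma\rangle+CR^{-3}\langle\mathcal M_\sigma\rangle\le\langle\mathcal I\rangle-(1-C/R)\langle\mathcal I_\sigma\rangle+C/R.$$

Comparison with (13) gives
$$\langle H_n\rangle-E_n\geq g\,(1-C/R-C\varepsilon^{1/4})\langle\mathcal I_\sigma\rangle-Cg\,(1/R+\varepsilon^{1/4}R^2),$$
which proves the lemma. ∎

On the center-of-mass LLL, the form $\sigma(Z-z)$ is nonnegative and diagonal in the angular momentum about $z$. Each of its eigenvalues tends to 1 as $R\to\infty$. We fix $R$ so large that Lemma 3 holds and $p_z\le2\sigma(Z-z)$ on this space.

### 4.3 Proof of Theorem 1

Write $(\phi,\psi)=\binom N2\langle\phi,\psi\rangle$. For a ground state $\Psi$ and $\xi=P_{12}\Psi$ we then have $(\xi,\xi)=\langle\mathcal I\rangle$. Put
$$v=V(z_1)+V(z_2),\qquad A=H_{N-2}-E_{N-2}\geq0,\qquad\lambda=E_N-E_{N-2}\in[0,C\varepsilon g],$$
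where $A$ acts on the spectators. For every $\phi\in\mathfrak h^{\otimes N}$ in the form domain, symmetric or not, the eigenvalue equation reads
$$\big(\phi,\,[\,v+g(P_{12}+J)+A-\lambda\,]\Psi\big)=0. \tag{14}$$

Apply Lemma 3 to the spectators at fixed $z_1,z_2$, with $w=Z$:
$$(\xi,A\xi)+\frac g{200}\langle\mathcal I\rangle\geq\frac g2(\xi,\mathcal I'_{\sigma_Z}\xi)\geq\frac g4(\xi,Y\xi). \tag{15}$$
Four fifths of (15) control the term with $Y$ in (8). For small $\varepsilon$ we therefore get
$$\big(\xi,[g(P_{12}+J)+A-\lambda]\Psi\big)\geq\tfrac15(\xi,A\xi)+\tfrac g{100}\langle\mathcal I\rangle.$$

By Taylor's formula,
$$v=2V(Z)+\mathcal R,\qquad|\mathcal R|\le\kappa(Z)e^{3|u|}. \tag{16}$$
Take $\phi=\xi$ in (14) and use (7). For every positive function $f$,
$$\mathcal E:=\langle\mathcal I_W\rangle+(\xi,A\xi)\le C|(\xi,\mathcal R\Psi)|\le C\langle\mathcal I_f\rangle^{1/2}\langle\mathcal M_{\kappa^2/f}\rangle^{1/2}. \tag{17}$$
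The choice $f=W$, together with (6) and (1), gives $\mathcal E\le C\int\kappa^2W^{-1}\rho+C\varepsilon^2\mathcal E$. Hence
$$\mathcal E\le C\int\kappa^2W^{-1}\rho. \tag{18}$$
With Lemma 1 this proves (2). The choice $\kappa=\delta W$ is allowed by (11), and $\int W\rho\le gN+E_N\le CgN$ by (12). This gives $D\le CN\delta^2$.

For (3), note that (1) remains true when $g$ is increased to $g'$. The function $E_N(g')$ is concave. By (2) and the Feynman–Hellmann theorem, almost everywhere
$$E_N'(g')\le Cg'^{-2}\big(\alpha N+\beta E_N(g')\big).$$
Moreover $E_N(g')\to E_N^{\rm fc}$ as $g'\to\infty$, because normalized states of bounded potential energy form a precompact set. Gronwall's inequality on $[g,\infty)$ gives (3). ∎

*Proof of Corollary 1.* The second condition in (1) becomes $|\{U\le\varepsilon/s\}|\geq1/\varepsilon$, which holds for small $s\le1$. Take $\kappa=BW/N$ for the first claim and $\kappa=B\sqrt{gW}/N$ for the second. ∎

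## 5 Sharp Criteria in the Anharmonic Trap

In this section, constants do not depend on $\theta$ until $\theta$ is fixed in the final step.

### 5.1 Sufficiency

Take $\kappa=2|\omega|+12k(1+|z|^2)$. Then
$$\|\nabla^2V\|\le\kappa,\qquad|\nabla\kappa|\le\kappa,\qquad\kappa^2\le C(\omega^2+k^2+kV). \tag{19}$$
The operator $\Pi V\Pi$ has eigenvalue $k[(\ell+1-m)^2+\ell+1]+\omega_+(\ell+1)$ on $\varphi_\ell$.

As in [2], we use the trial polynomial $\prod_iz_i^M\prod_{i<l}(z_i-z_l)^2$, here with $M=\lceil(m-N)_+\rceil$. The exponent vector of each of its monomials is $M$ plus a sum of two permutations of $(0,\dots,N-1)$. Its mean is $\bar\ell=M+N-1$, and the triangle inequality gives $\sum_i(\ell_i-\bar\ell)^2\le N^3/3$. Hence
$$kE_N^{\rm fc}\le CN(\omega^2+k^2N^2),\qquad\text{and}\qquad E_N^{\rm fc}\le k\left[\tfrac13N^3+N(m+2)\right]\ \text{ if }m\geq N. \tag{20}$$

*Proof of Theorem 2(a).* On the annulus $m\le|z|^2\le m+N/\varepsilon$ we have $V\le\mu/\varepsilon^2$. With (19), this shows that (1) holds once $\mu/g$ and $|\omega|/g$ are below a universal constant. The claim then follows from (2), (19) and (20). If $|\omega|/g$ exceeds that constant, the claim is trivial. ∎

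### 5.2 From Energies to Overlaps

**Lemma 4 (Overlap bound).** *For all $\omega$, $k$ and $g$, the difference $G=E_N^{\rm fc}-E_N$ satisfies*
$$G^2(1-D)\le C\,D\,N(\omega^2+k^2N^2).$$

*Proof.* Let $K$ be the one-body part of $H_N$ and $\Phi=P_{\ker\mathcal I}\Psi$. Both $\Psi$ and $\Phi$ are polynomials times the Gaussian, because the total degree is conserved. We may assume $G>0$ and $\Phi\ne0$. Testing the eigenvalue equation with $\Phi$ gives
$$G\|\Phi\|^2\le X:=\langle\Phi,(K-E_N)\Phi\rangle=-\langle K\Phi,\Psi-\Phi\rangle.$$
By Lemma 1, $X^2\le60D\langle K\Phi,\mathcal IK\Phi\rangle$.

Since $P_{12}\Phi=0$, only the remainder in (16) contributes to $P_{12}K\Phi$. Thus (7), (6) and (19) yield
$$X^2\le CD\int\kappa^2\rho_\Phi\le CD\left[(N\omega^2+Nk^2+kE_N)\|\Phi\|^2+kX\right].$$
Insert $\|\Phi\|^2\le X/G$ and multiply by $G/X$. This gives $GX\le CD(N\omega^2+Nk^2+kE_N^{\rm fc})$. Now use $X\geq G(1-D)$ and (20). ∎

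*Proof of Theorem 2(c).* By (4), fully correlated states have $\rho\le1/\pi$. The set $\{V\le\mu/16\}$ has area at most $\pi N/2$. Hence $E_N^{\rm fc}\geq N\mu/32$.

On $\Omega=\{m\le|z|^2\le m+N/100\}$ we have
$$\langle e_z,Ve_z\rangle=k\left[(|z|^2+1-m)^2+2|z|^2+1\right]+\omega_+(|z|^2+1)\le\left(\tfrac1{100}+2\theta+\tfrac CN\right)\mu.$$
Lemma 2, which does not require (1), gives $E_N\le N\mu/50$ for small $\theta$ and large $N$. So $G\geq N\mu/100$. Since $\omega^2+k^2N^2\le C\mu^2$, Lemma 4 gives $1-D\le C/N$. For bounded $N$ there is nothing to prove. ∎

### 5.3 The Second Threshold

**Proposition 1 (Lower bound on the interaction).** *If $\theta$ is small, $N/\theta\le m\le\theta N^2$ and $\mu\le\theta g$, then every ground state has $\langle\mathcal I\rangle\geq cN\omega^2/g^2$.*

*Proof.* The hypotheses imply $N\geq\theta^{-2}$ and $kN\le|\omega|\le2\theta^2g$, so (1) holds. From (18), (19), (20) and (6) we obtain
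$$\mathcal E\le CN\omega^2/g\le C\theta^4gN,\qquad\langle\mathcal M_W\rangle\le CgN,\qquad\langle\mathcal M_{\kappa^2}\rangle\le CN\omega^2. \tag{21}$$
For the last bound we used $\kappa^2\le C(\omega^2/g+k)W$.

By (17) with $f=1$, $\mathcal E^2\le CN\omega^2\langle\mathcal I\rangle$. It therefore suffices to show
$$\mathcal E\geq cN\omega^2/g. \tag{22}$$
Put $\zeta=P_{12}^{(2)}\Psi$.

*Step 1: Many pairs have relative angular momentum 2.* We use Onsager's positivity argument [13], with the nonnegative function
$$F(t)=(t+7)(t-4)^2(t-12)^2=t^5-25t^4+128t^3+928t^2-8448t+16128,\qquad t\geq0.$$
Its Laguerre coefficients $F_j=\int_0^\infty FL_je^{-t}dt$ follow from $\int_0^\infty t^nL_je^{-t}dt=(-1)^jn!\binom nj$. One finds $F_0=9824$, $F_2=1760$, $F_4=0$, and $F_j=0$ for $j\geq6$. Also $\frac12\int_0^\infty Fe^{-t/2}dt=7040$.

For $p\in\mathbb R^2$ let $t=|p|^2/2$ and write $\Pi e^{ip\cdot z}\Pi=e^{-t/4}U_p$, with $U_p$ unitary. The angular average of $U_p\otimes U_p^*$ is $e^{-t/2}\sum_jL_j(t)P^{(j)}$, and odd $j$ do not contribute for bosons. Hence
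$$F_0\langle\mathcal I\rangle+F_2(\zeta,\zeta)=\frac1{4\pi}\int Fe^{-t/2}\Big(\Big\|\sum_iU_p^{(i)}\Psi\Big\|^2-N\Big)d^2p\geq\frac1{4\pi}\int F|\hat\rho|^2d^2p-7040N, \tag{23}$$
where $\hat\rho(p)=\int e^{ip\cdot z}\rho$.

Fix a radial Schwartz probability density $h$ whose Fourier transform is supported where $F\geq0.99F(0)$. Put $\tilde\rho=h*\rho$. The first term on the right of (23) is at least $0.99F(0)\,\pi\int\tilde\rho^2$.

Let $x=|z|^2-m$. Convolution with $h$ changes $x^2$ by at most $C(|x|+m+1)$. So (20) gives $\int x^2\tilde\rho\le(\frac13+C\theta)N^3$. With $a^2=5N^2/3$,
$$\left(\tfrac43-C\theta\right)N^3\le\int(a^2-x^2)_+\,\tilde\rho\le\Big(\tfrac{16}{15}a^5\,\pi\!\int\tilde\rho^2\Big)^{1/2}.$$
Thus $\pi\int\tilde\rho^2\geq((3/5)^{3/2}-C\theta)N\geq0.46N$, and (23) is at least $200N$. Since $\langle\mathcal I\rangle\le C\theta^4N$, we conclude that $(\zeta,\zeta)\geq N/10$.

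Few of these pairs lie deep in the hole. The function $f=x^2+N^2$ is a weight with $kf\le W$, and $f\geq m^2/4$ for $|z|^2<m/2$. By (7), (6) and (21),
$$(\zeta,1_{|Z|^2<m/2}\,\zeta)\le Cm^{-2}(N^3+\mathcal E/k)\le C\theta^2N.$$
Consequently
$$k\,(\zeta,|Z|^2\zeta)\geq c|\omega|N. \tag{24}$$

*Step 2: The trap couples these pairs to $\xi$.* In pair coordinates,
$$v=2k\left(|Z|^2+\tfrac12|u|^2-m\right)^2+2k|Z|^2|u|^2+k(Z^2\bar u^2+\bar Z^2u^2).$$
Write $\zeta=\varphi_2(u)\hat\zeta$. Then $P_{12}v\Psi=P_{12}v\xi+\sqrt2\,kZ^2\varphi_0(u)\hat\zeta$, and the last term lies in the LLL. Insert
$$\phi=(\Pi\otimes\Pi)\left[(Z/|Z|)^2\varphi_0(u)\hat\zeta\,\right]$$
into (14). The result is
$$\sqrt2\,k\,(\zeta,|Z|^2\zeta)=-\big(\phi,(v+g-\lambda+A)\xi\big)-g(\phi,J\Psi). \tag{25}$$

*Step 3: The three-body terms.* We claim that
$$|(\psi,J\Psi)|\le C\sqrt{N\mathcal E/g}\qquad\text{for }\psi=\phi\text{ and }\psi=\zeta. \tag{26}$$
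Both vectors arise from $\Psi$ through kernels bounded by $Ce^{-(|u|^2+|u'|^2+|Z-Z'|^2)/4}$. The function $P_{13}\Psi$ depends on $u_{13}$ only through $e^{-|u_{13}|^2/2}$. In $\langle\psi,P_{13}\Psi\rangle$, multiply the first factor by $e^{(|u_{12}|^2-|u_{13}|^2)/8}$ and divide the second by it. Cauchy–Schwarz, the Gaussian integrations and symmetry then give $|(\psi,J\Psi)|^2\le CS'S$, where
$$S'=\sum_{l\geq3}\big(\Psi,\sigma(Z-z_l)e^{-|u|^2/4}\Psi\big),\qquad S=\sum_{l\geq3}\big(\xi,\sigma(Z-z_l)\xi\big).$$

The first inequality in (6), applied to the spectators, and (15) give $S\le C\mathcal E/g$. For $S'$, fix $z_l$ and apply the second inequality in (6) to the other $N-1$ particles. Then use (5) and (21):
$$S'\le CS+C\sum_{i\ne l}\langle\sigma(z_i-z_l)\rangle\le C(S+N+\langle\mathcal I\rangle)\le CN.$$
This proves (26).

*Step 4: Conclusion.* We have $v+g\le CW(Z)e^{|u|}$. By (7), (21) and the weighted boundedness of $\Pi$,
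$$(\phi,(v+g)\phi)+g(\zeta,\zeta)+|(\zeta,v\Psi)|\le C\langle\mathcal M_W\rangle\le CgN.$$
Testing (14) with $\zeta$ and using (26) now gives $(\zeta,A\zeta)\le CgN$. Also $(\phi,A\phi)\le(\zeta,A\zeta)$, since $\phi$ arises from $\zeta$ by a contraction on the pair variables. Finally, $(\xi,(v+g+A)\xi)\le C\mathcal E$.

Apply Cauchy–Schwarz to the nonnegative form $v+g-\lambda+A$ in (25). With (24) and (26) we obtain
$$c|\omega|N\le C\sqrt{gN\mathcal E},$$
which is (22). ∎

*Proof of Theorem 2(b).* Fix $\theta$ so that all preceding statements hold. Suppose first that $\mu\le\theta g$. A ground state at coupling $2g$, used as a trial state at coupling $g$, gives
$$G(g)\geq E_N(2g)-E_N(g)\geq g\langle\mathcal I\rangle_{2g}\geq cN\omega^2/g.$$
The matching upper bound follows from (3), (19) and (20).

Since $G$ is nonincreasing in $g$, for arbitrary $g$ we have
$$G(g)\geq G\big(\max\{g,\mu/\theta\}\big)\geq cN\omega^2/(g+\mu).$$
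Lemma 4 and $kN\le|\omega|$ complete the proof. ∎

## 6 Summary and Conclusions

- Full correlation does not require the total trap energy to lie below the gap. If the trap has room for the particles below a small fixed fraction of the gap, the defect is controlled by the Hessian of the potential.
- For macroscopic traps of general shape, the defect is $O(1/N)$.
- In the quadratic plus quartic trap, the condition $N(\mu+|\omega|)\ll g$ of [1, 2] is replaced by $\mu\le\theta g$ and $\omega_-\sqrt N\ll g$. For $m\le\theta N^2$ both conditions are necessary, the first up to its constant.
- For thinner rings, $m>\theta N^2$, we have proved only sufficiency. The critical value of $\mu/g$ also remains undetermined.
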